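# A Sharp Threshold for Root Finding on the Square Lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how well the source of a discrete-time susceptible–infected epidemic on $\mathbb Z^d$ can be located from one snapshot of the infected set. If the transmission probability exceeds the critical probability of oriented percolation, then a set of $O(\log^{d/2}(1/\varepsilon))$ vertices around the Jordan center contains the source with probability $1-\varepsilon$, however old the epidemic is. This size is optimal up to a constant factor. In the plane the threshold is sharp. Below it, the epidemic forgets its initial condition in total variation, and every confidence set at time $t$ needs at least of order $\log t$ vertices.

## 1. Introduction

Root finding asks where a randomly grown structure started, given only its present state. One of its main motivations, due to Shah and Zaman [24], is to identify the source of an epidemic or a rumor in a known network. The theory is by now very precise for trees; see [1, 2, 8, 11, 20].

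Here the network is the lattice $\mathbb Z^d$, $d\ge2$. Fix $p\in(0,1)$ and a finite nonempty *seed* $A_0=S\subset\mathbb Z^d$. Given the infected set $A_t$, each edge between $A_t$ and its complement transmits the infection independently with probability $p$, and $A_{t+1}$ consists of $A_t$ and the newly reached vertices. This is the discrete-time susceptible–infected (SI) model. We write $\mathbf P_S$ for its law, and $\mathbf P_x$ when the seed is a single *source* $x$.

A *root-finding algorithm* is a map $H$ that assigns a *confidence set* $H(A)\subset\mathbb Z^d$ to each finite nonempty $A\subset\mathbb Z^d$. Its *size* is $\sup_A|H(A)|$, and its *error* at time $t$ is $\sup_x\mathbf P_x\{x\notin H(A_t)\}$. Let $K_t(\varepsilon)$ be the smallest size of an algorithm with error at most $\varepsilon$ at time $t$. The algorithm may depend on $p$, $t$ and $\varepsilon$. The basic question is whether $K_t(\varepsilon)$ stays bounded as $t\to\infty$.

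Bubeck, Devroye and Lugosi [8] showed that bounded confidence sets exist for uniform and preferential attachment trees, and Khim and Loh [20] did so for continuous-time epidemics on regular trees. The optimal size is $\exp(\Theta(\sqrt{\log(1/\varepsilon)}))$ for uniform attachment and for regular trees [2], and $\varepsilon^{-1+o(1)}$ for preferential attachment [11]. Bounded sets still exist when a uniform attachment tree is hidden by sparse random noise [13].

In those models, branches created early keep a positive share of the mass and can be recognized later. On the lattice the branches merge into one solid cluster. The quantitative shape theorem of Kesten [19] and Alexander [3] locates the source to within distance $O(\sqrt t\log t)$. We know of no published bound that is independent of $t$, and of no published proof that such a bound is impossible. (For the trace of a random walk on $\mathbb Z^d$, see [16].)

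Our starting point is the leaf-stripping algorithm of Addario-Berry, Brandenberger, Briend, Broutin and Lugosi [1]. On a tree, the last vertices to be stripped are those of smallest eccentricity, and this description makes sense on any graph. Call $v\in\mathbb Z^d$ a *Jordan center* of $A$ if it minimizes
$$\operatorname{ecc}_A(v)=\max_{x\in A}|x-v|,$$
where $|\cdot|$ is the $\ell^1$ norm. Zhu and Ying [25] proposed this estimator for epidemics and analyzed it on trees. It differs from the subtree-size statistic called Jordan centrality in [1].

**Algorithm.** Given $A$ and $r\ge0$, choose any Jordan center of $A$, and let $J_r(A)$ be the set of vertices within distance $r$ of it.

Let $\vec p_c(d)$ be the critical probability of oriented bond percolation on $\mathbb Z^d$. Numerically, $\vec p_c(2)\approx0.6447$. Our first result determines $K_t(\varepsilon)$ up to constants above this value.

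**Theorem 1.** *Let $d\ge2$ and $\vec p_c(d)<p<1$. There exist $c,C>0$ such that for all $t\ge1$ and $\varepsilon\in(0,1/2]$,*
$$c\,\min\Big\{t,\sqrt{\log(1/\varepsilon)}\Big\}^d\le K_t(\varepsilon)\le C\,\min\Big\{t,\sqrt{\log(1/\varepsilon)}\Big\}^d .$$
*With $r=C\sqrt{\log(1/\varepsilon)}$, the algorithm $J_r$ has error at most $\varepsilon$ at every time. The lower bound holds for every $p\in(0,1)$.*

So above the threshold, the lattice needs fewer candidates than any of the tree models above as $\varepsilon\to0$. Our second result shows that in the plane no algorithm of bounded size works below the threshold. Let $\mu_t^S$ denote the law of $A_t$ under $\mathbf P_S$.

**Theorem 2.** *Let $d=2$ and $0<p<\vec p_c(2)$. For any two seeds $S,S'$ there exists $C$ such that for all $t\ge2$,*
$$d_{\mathrm{TV}}\big(\mu_t^S,\mu_t^{S'}\big)\le\frac{C}{\sqrt{\log t}}. \tag{1}$$
*Moreover, there exists $c=c(p)>0$ such that $K_t(\varepsilon)\ge c(1-\varepsilon)^3\log t$ for all $t\ge2$ and $\varepsilon\in(0,1)$.*

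Thus on $\mathbb Z^2$, for every $\varepsilon\in(0,1)$,
$$\sup_tK_t(\varepsilon)<\infty\quad\text{if }p>\vec p_c(2),\qquad\qquad K_t(\varepsilon)\to\infty\quad\text{if }p<\vec p_c(2).$$

**Remarks.**

- Since $\vec p_c(d)\sim1/d$ as $d\to\infty$ [12], Theorem 1 covers any fixed $p$ in all sufficiently high dimensions.
- Uniform attachment trees remember their seed forever [9]. By (1), the planar epidemic below the threshold forgets the position, shape and size of its seed.
- Theorem 1 builds on the discovery of Durrett and Liggett [15] that supercritical oriented percolation creates flat pieces on the boundary of the infected set. Its lower bound starts from the idea, used for trees in [2, 8], of first growing a bare path.
- Newman and Piza [23] proved that planar passage times have diverging fluctuations when $p<\vec p_c(2)$. Theorem 2 needs more, since two infected sets must agree at every vertex. Its proof uses small perturbations spread over many scales, in the tradition of Mermin and Wagner [22]. Perturbations of passage times with small total variation cost also appear in [4, 10]. Ours is designed so that one epidemic catches up with the other and never overtakes it.
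- We do not settle the critical case $p=\vec p_c(2)$, or the range $p\le\vec p_c(d)$ for $d\ge3$. We do not expect the order $\log t$ in Theorem 2 to be optimal.

### 1.1. Notation

We write $q=1-p$ and $B(r)=\{x\in\mathbb Z^d:|x|\le r\}$. For a set, $|\cdot|$ denotes cardinality. The constants $c,C$ are positive and may change from line to line. They may depend on $d$, $p$ and the seeds under consideration, but never on $t$ or $\varepsilon$. We use the Chernoff bound $\mathbf P\{X\le\mathbf EX/2\}\le e^{-\mathbf EX/8}$ for binomial $X$.

## 2. Preliminaries

### 2.1. Two constructions of the epidemic

The first construction uses independent Bernoulli$(p)$ variables $\eta(x,y,s)$, indexed by ordered pairs of neighbors and times $s\ge0$. We set
$$A_{s+1}=A_s\cup\{y:\eta(x,y,s)=1\text{ for some }x\in A_s\}. \tag{2}$$

The second construction gives each undirected edge $e$ an independent *delay* $\omega_e$ with the geometric law
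$$g(j)=pq^{j-1},\qquad j\ge1 .$$
Let $T_\omega(S,x)$ be the least total delay of a path from $S$ to $x$. A path attaining this minimum is a *geodesic*. The delay represents the number of attempts an edge needs after its first endpoint is infected. By the lack of memory of $g$, the process
$$A_t=\{x:T_\omega(S,x)\le t\},\qquad t\ge 0, \tag{3}$$
has law $\mathbf P_S$. We use (2) for Theorem 1 and (3) for Theorem 2.

### 2.2. Two percolation estimates

In oriented bond percolation, each edge from $x$ to $x+e_i$, $1\le i\le d$, is open independently with probability $p$. If $p>\vec p_c(d)$, there exists $a>0$ such that for every finite subset $U$ of a hyperplane $\{x_1+\dots+x_d=\ell\}$,
$$\mathbf P\{\text{no infinite open oriented path starts in }U\}\le e^{-a|U|}. \tag{4}$$
For $d=2$ see Durrett [14, Section 10]. For $d\ge3$ this is a standard consequence of the block construction of Bezuidenhout and Grimmett [7], which is given for oriented bond percolation in [17, Section 4]. The deduction appears in [21, Theorem I.2.30] for the contact process and in [18, Theorem 4.3] for site models. A constant prefactor in (4) can be absorbed into $a$, because a single vertex survives with positive probability.

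Call an edge *slow* if $\omega_e\ge2$. If $p<\vec p_c(d)$, there exist $\alpha,\beta>0$ such that for all $x\ne y$,
$$\mathbf P\{\text{some geodesic from }x\text{ to }y\text{ has at most }\alpha|x-y|\text{ slow edges}\}\le e^{-\beta|x-y|}. \tag{5}$$
This is the case $M=1$ of a theorem of Andjel and Vares [5, Theorem 2.3], which builds on work of van den Berg and Kesten [6]. That theorem applies to every delay law with unbounded support whose smallest value is positive and has probability less than $\vec p_c(d)$.

## 3. Proof of Theorem 1

### 3.1. Locating the source

We show that the distance from the source to the Jordan center has Gaussian tails, simultaneously at all times.

**Lemma 3.** *Let $p>\vec p_c(d)$. There exists $b>0$ such that for all integers $k\ge1$,*
$$\mathbf P_0\{\text{for some }t,\ A_t\text{ has a Jordan center outside }B(5k)\}\le(2^d+1)e^{-bk^2}.$$

*Proof.* For $\sigma\in\{-1,1\}^d$, let
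$$M_\sigma(t)=\max_{x\in A_t}\sigma\cdot x,\qquad \Delta(t)=\max_\sigma M_\sigma(t)-\min_\sigma M_\sigma(t).$$
Since $|x|=\max_\sigma\sigma\cdot x$, we have $\operatorname{ecc}_{A_t}(v)=\max_\sigma(M_\sigma(t)-\sigma\cdot v)$. This is at least $\min_\sigma M_\sigma(t)+|v|$, and it equals $\max_\sigma M_\sigma(t)$ at $v=0$. Hence
$$|v|\le\Delta(t)\quad\text{for every Jordan center }v\text{ of }A_t. \tag{6}$$

Let $\tau$ be the first time at which a vertex of norm $k$ is infected, and let $\tau'=\tau+k$. These are almost surely finite stopping times, and $A_{\tau'}\subset B(2k)$. As $0\in A_t$, we have $\Delta(t)\le2k$ for all $t\le\tau'$.

We first show that $A_{\tau'}$ is large. For $s\ge\tau$, the set $A_s$ is connected and contains both $0$ and a vertex of norm $k$. So for some coordinate $i$ it meets at least $\lceil k/d\rceil$ of the hyperplanes $\{x_i=\text{const}\}$. Since $A_s$ is finite and $d\ge2$, each of these hyperplanes contains a healthy vertex with an infected neighbor. Given the past, these vertices are infected in the next step independently, each with probability at least $p$. Thus $|A_{\tau'}|$ stochastically dominates a $\mathrm{Bin}(k\lceil k/d\rceil,p)$ variable, and
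$$\mathbf P_0\Big\{|A_{\tau'}|<\frac{pk^2}{2d}\Big\}\le e^{-pk^2/(8d)}. \tag{7}$$

Condition on the history up to time $\tau'$, suppose that $|A_{\tau'}|\ge pk^2/(2d)$, and fix $\sigma$. The function $\sigma\cdot x$ takes at most $4k+1\le5k$ values on $B(2k)$. Hence there is $\ell\ge-2k$ such that
$$U=\{x\in A_{\tau'}:\sigma\cdot x=\ell\}\quad\text{satisfies}\quad|U|\ge\frac{pk}{10d}.$$
For $0\le j<k$ and $\sigma\cdot x\ge\ell$, call the oriented edge from $x$ to $y=x+\sigma_ie_i$ *$j$-open* if
$$\eta(x,y,\tau'+j+\sigma\cdot x-\ell)=1 .$$
These variables are independent of the history, and different values of $j$ use different variables. Up to a reflection of the lattice, we have therefore defined $k$ independent oriented percolations. By (4), except with probability $e^{-apk^2/(10d)}$, for some $j<k$ there is an infinite $j$-open path $x_0,x_1,\dots$ with $x_0\in U$.

For such a path, (2) gives $x_n\in A_{\tau'+j+n}$, and $\sigma\cdot x_n=\ell+n$. Together with $M_\sigma\ge0$ and $A_{\tau'}\subset B(2k)$, this yields
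$$n-3k\le M_\sigma(\tau'+n)\le n+2k\qquad\text{for all }n\ge0 .$$
If this holds for all $2^d$ values of $\sigma$, then $\Delta(t)\le5k$ for every $t$. The lemma follows from (6), (7) and a union bound. ∎

Take $k=\big\lceil\sqrt{b^{-1}\log((2^d+1)/\varepsilon)}\,\big\rceil$, which is at most $C\sqrt{\log(1/\varepsilon)}$. By Lemma 3 and translation invariance, $J_{5k}$ has error at most $\varepsilon$ at all times. Also, $\Delta(t)\le t$, so by (6) the algorithm $J_t$ has error zero at time $t$. This proves the upper bound in Theorem 1.

### 3.2. A lower bound on the size of the confidence set

Now let $p\in(0,1)$ be arbitrary. We show that any source in $B(k)$ can imitate a source at the origin with probability $e^{-O(k^2)}$.

**Lemma 4.** *There exist $L,C_0$, depending only on $p$ and $d$, with the following property. For all integers $k\ge1$ and $t\ge(L+1)k$, there is a measure $\nu$ of total mass at least $1/2$ such that*
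$$\mu_t^{\{v\}}\ge e^{-C_0k^2}\nu\qquad\text{for every }v\in B(k).$$

*Proof.* Let $L\ge2/p$ be an integer. Following the infection along a shortest path from $0$ to $z\in B(k)$ gives
$$\mathbf P_0\{z\notin A_{Lk}\}\le\mathbf P\{\mathrm{Bin}(Lk,p)<k\}\le e^{-Lkp/8}.$$
Since $|B(k)|\le3^{dk}$, we can fix $L$ so that $\mathbf P_0\{B(k)\subset A_{Lk}\}\ge1/2$ for all $k\ge1$. Define
$$\nu(\cdot)=\mathbf P_0\{A_{t-k}\in\cdot\,,\ B(k)\subset A_{Lk}\}.$$

Fix $v\in B(k)$, and let $\pi=\{v_0,\dots,v_m\}$ be a shortest path from $v_0=v$ to $v_m=0$. Consider the variables $\eta(x,y,s)$ with $x\in\pi$ and $s<k$, of which there are at most $4dk^2$. If $\eta(v_s,v_{s+1},s)=1$ for $s<m$ and all the others vanish, then the epidemic started at $v$ has $A_k=\pi$. Therefore
$$\mathbf P_v\{A_k=\pi\}\ge(pq)^{4dk^2}. \tag{8}$$

Next we couple an epidemic $(A_s)$ with seed $\{0\}$ and an epidemic $(A'_s)$ with seed $\pi$. Let $\eta'$ be an independent copy of $\eta$. The first epidemic is driven by $\eta$. In the second, an infected vertex $x$ uses $\eta(x,\cdot,s)$ at time $s$ if $x\in A_s$, and uses $\eta'(x,\cdot,s)$ otherwise. This choice depends only on the past, so $(A'_s)$ has law $\mathbf P_\pi$.

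Let $E$ be the event that $\eta'(x,y,s)=0$ whenever $x\in\pi$ and $s<Lk$. It is independent of $(A_s)$ and has probability at least $q^{4dLk^2}$. On $E$, induction gives $A'_s=A_s\cup\pi$ for $s\le Lk$. As $\pi\subset B(k)$, we obtain
$$\mathbf P_\pi\{A_{Lk}=F\}\ge q^{4dLk^2}\,\mathbf P_0\{A_{Lk}=F\}\qquad\text{for every }F\supset B(k). \tag{9}$$
The lemma follows from (8), (9) and the Markov property at times $k$ and $(L+1)k$. ∎

Suppose that $k\ge1$ satisfies
$$(L+1)k\le t\qquad\text{and}\qquad\tfrac14e^{-C_0k^2}>\varepsilon. \tag{10}$$
If $H$ has size at most $|B(k)|/2$, then
$$\sum_{v\in B(k)}\nu\{A:v\notin H(A)\}\ge\frac{|B(k)|}{4}.$$
By Lemma 4, some source $v\in B(k)$ is then missed with probability at least $\frac14e^{-C_0k^2}>\varepsilon$. So $K_t(\varepsilon)>|B(k)|/2\ge ck^d$.

The largest $k$ satisfying (10) is at least $c\min\{t,\sqrt{\log(1/\varepsilon)}\}$. If no $k\ge1$ satisfies (10), then this minimum is at most a constant, and the bound $K_t(\varepsilon)\ge1$ suffices. This completes the proof of Theorem 1. ∎

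## 4. Proof of Theorem 2

From now on $d=2$ and $p<\vec p_c(2)$. We first deduce the bound on $K_t(\varepsilon)$ from (1). Applying (1) to neighboring sources and using the triangle inequality, we find $C_1=C_1(p)$ such that
$$d_{\mathrm{TV}}\big(\mu_t^{\{0\}},\mu_t^{\{y\}}\big)\le\frac{C_1|y|}{\sqrt{\log t}}\qquad\text{for all }y\in\mathbb Z^2 .$$
Let $H$ have error at most $\varepsilon$ at time $t$, and put $r=(1-\varepsilon)\sqrt{\log t}/(2C_1)$. Then $\mathbf P_0\{y\in H(A_t)\}\ge(1-\varepsilon)/2$ for every $y\in B(r)$. Since $|B(r)|\ge r^2$,
$$\mathbf E_0|H(A_t)|\ge\frac{(1-\varepsilon)^3\log t}{8C_1^2},$$
as required.

It remains to prove (1). Comparing both seeds with their union, we may assume that $S\subset S'$. We run the epidemic from $S'$, the *leader*, with independent geometric delays $\omega$. We run the epidemic from $S$, the *follower*, with slightly shortened delays $\widetilde\omega$. We will show that the follower never overtakes the leader, that the law of $\widetilde\omega$ is close to that of $\omega$, and that the follower is likely to catch up everywhere.

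### 4.1. Shortening the delays

Fix numbers $\delta_e\in[0,1]$, only finitely many of them nonzero. Let $\xi_e$ be independent Bernoulli$(\delta_e)$ variables, independent of $\omega$. Write $T(x)=T_\omega(S',x)$, and list the vertices in increasing order of $T$, breaking ties lexicographically. The *owner* of an edge is the endpoint that is listed first.

We process the vertices in this order. When we reach $x$, the delay $\widetilde\omega_e$ has been defined for every edge owned by an earlier vertex. We call $x$ *punctual* if some path from $S$ to $x$ uses only such edges and has total $\widetilde\omega$-delay at most $T(x)$. Otherwise we call $x$ *late*. In particular, the vertices of $S$ are punctual. For each edge $e$ owned by $x$, we then set
$$\widetilde\omega_e=\begin{cases}\omega_e-1&\text{if }x\text{ is late, }e\text{ is slow and }\xi_e=1,\\ \omega_e&\text{otherwise.}\end{cases} \tag{11}$$
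Thus $1\le\widetilde\omega_e\le\omega_e$ for every $e$. Define the follower's infection time and its *lag* by
$$\widetilde T(x)=T_{\widetilde\omega}(S,x),\qquad\lambda(x)=\widetilde T(x)-T(x).$$

**Lemma 5.** *For every $x$ we have $\lambda(x)\ge0$, with equality if and only if $x$ is punctual.*

*Proof.* Consider a path $y_0,\dots,y_n$ with $y_0\in S$, and let $w_i$ be the total $\widetilde\omega$-delay of its first $i$ edges. We prove by induction on $n$ that $w_n\ge T(y_n)$, and that $y_n$ is punctual if equality holds. Both statements are clear for $n=0$. For $n\ge1$, let $e=\{y_{n-1},y_n\}$.

If $T(y_n)\le T(y_{n-1})$, then $w_n\ge w_{n-1}+1>T(y_n)$. Otherwise $y_{n-1}$ owns $e$, and there are two cases.

- If $w_{n-1}=T(y_{n-1})$, then $y_{n-1}$ is punctual by induction, so $\widetilde\omega_e=\omega_e$.
- If $w_{n-1}\ge T(y_{n-1})+1$, we use $\widetilde\omega_e\ge\omega_e-1$.

In both cases $w_n\ge T(y_{n-1})+\omega_e\ge T(y_n)$.

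Suppose that $w_n=T(y_n)$. For $i<n$ we have $T(y_i)\le w_i<w_n=T(y_n)$. So every edge of the path is owned by a vertex listed before $y_n$, and $y_n$ is punctual. This completes the induction.

Applying this to an $\widetilde\omega$-geodesic from $S$ to $x$ shows that $\lambda(x)\ge0$, and that $x$ is punctual if $\lambda(x)=0$. Conversely, a punctual vertex has $\lambda(x)\le0$ by definition. ∎

The next lemma bounds the cost of the modification. Only edges with a late owner contribute.

**Lemma 6.** *The total variation distance between the laws of $\widetilde\omega$ and $\omega$ is at most*
$$\Big(\sum_e\delta_e^2\;\mathbf P\{\text{the owner of }e\text{ is late}\}\Big)^{1/2}.$$

*Proof.* List the edges as $f_1,f_2,\dots$ in the order of their owners, using a fixed order among edges with the same owner. Every edge appears exactly once. Let $\mathcal F_n$ be generated by the triples $(f_i,\omega_{f_i},\xi_{f_i})$ with $i\le n$.

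Suppose that all edges incident to the first $i$ vertices have been revealed. As in Dijkstra's algorithm, the next vertex $x$ and the value $T(x)$ are then determined. Indeed, an unlisted vertex with the smallest value of $T$ either belongs to $S'$ or has its geodesic predecessor among the listed vertices. Whether $x$ is late is determined as well, by definition. Hence both $f_n$ and
$$\theta_n=\delta_{f_n}\mathbf 1\{\text{the owner of }f_n\text{ is late}\}$$
are $\mathcal F_{n-1}$-measurable.

The variables attached to $f_n$ have not been examined before step $n$. So by (11), the conditional law of $\widetilde\omega_{f_n}$ given $\mathcal F_{n-1}$ is $g_{\theta_n}$, where
$$g_\theta(1)=(1+q\theta)\,g(1),\qquad g_\theta(j)=(1-p\theta)\,g(j)\quad(j\ge2).$$
Relative entropy is at most the $\chi^2$ divergence, so
$$D(g_\theta\,\|\,g)\le p(q\theta)^2+q(p\theta)^2=pq\,\theta^2. \tag{12}$$

Define
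$$Z_n=\prod_{i\le n}\frac{g(\widetilde\omega_{f_i})}{g_{\theta_i}(\widetilde\omega_{f_i})}.$$
This is a martingale with mean one. Each factor lies in $[1/2,1/q]$, and at most $|\{e:\delta_e>0\}|$ factors differ from one. So $Z_n$ converges boundedly to some $Z>0$, and $d\mathbf Q=Z\,d\mathbf P$ defines a probability measure. Under $\mathbf Q$, the conditional law of $\widetilde\omega_{f_n}$ given $\mathcal F_{n-1}$ is $g$.

It follows that under $\mathbf Q$ the variables $\widetilde\omega_e$ are independent with law $g$. To see this, fix a finite edge set $F$ and values $(j_e)_{e\in F}$. Then
$$\prod_{e\in F\cap\{f_1,\dots,f_n\}}\mathbf 1\{\widetilde\omega_e=j_e\}\prod_{e\in F\setminus\{f_1,\dots,f_n\}}g(j_e)$$
is a bounded $\mathbf Q$-martingale. It starts at $\prod_{e\in F}g(j_e)$ and converges to the indicator of $\{\widetilde\omega_e=j_e\text{ for all }e\in F\}$.

The distance in the lemma is therefore at most $d_{\mathrm{TV}}(\mathbf P,\mathbf Q)$. By (12),
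$$D(\mathbf P\,\|\,\mathbf Q)=-\mathbf E\log Z=\sum_n\mathbf E\,D(g_{\theta_n}\|\,g)\le\mathbf E\sum_n\theta_n^2,$$
and Pinsker's inequality finishes the proof. ∎

We now bound the probability of being late. For each vertex $z$, choose an $\omega$-geodesic $\gamma_z$ from $S'$ to $z$, as a function of $\omega$ alone. Let
$$\Lambda=\max_{x\in S'}T_\omega(S,x),\qquad\rho=1-p/2 .$$
The variable $\Lambda$ is at most the total delay of a fixed finite connected subgraph containing $S'$. Since $q<\rho$, it follows that $\mathbf E\rho^{-\Lambda}<\infty$.

**Lemma 7.** *The lag is non-increasing along $\gamma_z$, and*
$$\mathbf P\{z\text{ is late}\mid\omega\}\le\rho^{-\Lambda}\exp\Big(-\frac p2\sum_{e\in\gamma_z,\ e\text{ slow}}\delta_e\Big).$$

*Proof.* Let $x,y$ be consecutive vertices of $\gamma_z$, and let $e=\{x,y\}$. Then $T(y)=T(x)+\omega_e$, so $x$ owns $e$. Since $\widetilde T(y)\le\widetilde T(x)+\widetilde\omega_e$,
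$$\lambda(y)\le\lambda(x)-(\omega_e-\widetilde\omega_e).$$
Thus the lag never increases. By Lemma 5 and (11), while it is positive it drops by at least one at every slow edge with $\xi_e=1$.

At the first vertex of $\gamma_z$ the lag is at most $\Lambda$, because $\widetilde\omega\le\omega$. So $z$ can be late only if $N<\Lambda$, where $N$ is the sum of $\xi_e$ over the slow edges of $\gamma_z$. As $\xi$ is independent of $\omega$,
$$\mathbf P\{N<\Lambda\mid\omega\}\le\mathbf E\big[\rho^{N-\Lambda}\mid\omega\big]=\rho^{-\Lambda}\prod_{e\in\gamma_z,\ e\text{ slow}}\Big(1-\frac{p\,\delta_e}2\Big).$$
The inequality $1-s\le e^{-s}$ gives the result. ∎

### 4.2. Catching up

We choose the numbers $\delta_e$ in two stages. The first stage uses a weak perturbation over many scales to make late vertices rare. The second uses a stronger perturbation to remove them altogether, and it is cheap because it acts only at late vertices.

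*Proof of (1).* Let $m=\lfloor\frac19\log_2t\rfloor$. By adjusting the constant in (1), we may assume that $m$ is large, and in particular that $S'\subset B(2^m)$.

Let $E_j$ be the set of edges whose endpoints both have norm in $[2^j,2^{j+1}]$. The norms of two neighbors differ by exactly one, so these sets are disjoint. Also $|E_j|\le C4^j$. Put
$$u_j=\begin{cases}\dfrac{(2m+1-j)^2}{(m+1)^2}&\text{for }m\le j\le2m,\\[3mm] \dfrac{16^{\,2m-j}}{(m+1)^2}&\text{for }2m\le j\le3m.\end{cases}$$
This sequence decreases from $u_m=1$. With $\alpha$ as in (5), define
$$\delta_e=\frac{2}{\alpha p}\,2^{-j}\log\frac{u_j}{u_{j+1}}\qquad\text{for }e\in E_j,\quad m\le j<3m,$$
and set $\delta_e=0$ for all other edges. Since $u_j/u_{j+1}\le16$, we have $\delta_e\le1$ when $m$ is large.

*Late vertices are rare.* Let $G$ be the event that, for every $i\ge m$, every $\omega$-geodesic from a vertex of norm $2^i$ to a vertex of norm $2^{i+1}$ has at least $\alpha2^i$ slow edges. By (5) and a union bound,
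$$\mathbf P(G^c)\le\sum_{i\ge m}32\cdot4^i\,e^{-\beta2^i}\le Cu_{3m}.$$

Let $m\le j\le3m$ and $|z|\ge2^j$. For each $m\le i<j$, consider the part of $\gamma_z$ that ends at its first vertex of norm $2^{i+1}$ and starts at the last preceding vertex of norm $2^i$. This part is a geodesic between its endpoints, and all its edges lie in $E_i$. So on $G$,
$$\frac p2\sum_{e\in\gamma_z,\ e\text{ slow}}\delta_e\ \ge\ \sum_{i=m}^{j-1}\log\frac{u_i}{u_{i+1}}=\log\frac1{u_j}.$$
Lemma 7 now gives
$$\mathbf P\{z\text{ is late}\}\le u_j\,\mathbf E\rho^{-\Lambda}+\mathbf P(G^c)\le Cu_j\qquad(m\le j\le3m,\ |z|\ge2^j). \tag{13}$$

*The modification is cheap.* Applying (13) to both endpoints of each edge, we obtain
$$\sum_e\delta_e^2\,\mathbf P\{\text{the owner of }e\text{ is late}\}\le C\sum_{j=m}^{3m-1}u_j\log^2\frac{u_j}{u_{j+1}}.$$
For $m\le j<2m$, write $s=2m+1-j\ge2$. Then $\log(u_j/u_{j+1})=2\log\frac{s}{s-1}\le4/s$, so each of these $m$ terms is at most $16/(m+1)^2$. The terms with $j\ge2m$ form a geometric series with sum at most $C/m^2$.

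Let $\widetilde A_t=\{x:\widetilde T(x)\le t\}$. By Lemma 6 and (3),
$$d_{\mathrm{TV}}\big(\text{law of }\widetilde A_t,\ \mu_t^S\big)\le\frac C{\sqrt m}. \tag{14}$$

*The two infected sets agree.* Let $R=2^{3m}$. There are $4R$ vertices of norm $R$. By (13), the probability that one of them is late is at most $CRu_{3m}\le C2^{-m}$. Suppose that none is late. If $|z|\ge R$, then $\gamma_z$ passes through a vertex of norm $R$, so Lemmas 5 and 7 give $\widetilde T(z)=T(z)$.

For $|z|<R$ we have $T(z)\le\widetilde T(z)\le W$, where $W$ is the sum of $\omega_e$ over the edges inside $B(R)$. Since $\mathbf EW\le CR^2$ and $t\ge R^3$, Markov's inequality gives $\mathbf P\{W>t\}\le C/R$. When $W\le t$, both epidemics have infected every such $z$ by time $t$. Therefore
$$\mathbf P\big\{\widetilde A_t\ne\{x:T(x)\le t\}\big\}\le C2^{-m}. \tag{15}$$

The set $\{x:T(x)\le t\}$ has law $\mu_t^{S'}$. Combining (14) and (15) gives
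$$d_{\mathrm{TV}}\big(\mu_t^S,\mu_t^{S'}\big)\le\frac{C}{\sqrt m}\le\frac{C}{\sqrt{\log t}}.$$
This proves (1) and completes the proof of Theorem 2. ∎
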